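\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[Hyperbolic ordinariness of open subsets of curves]{Hyperbolic ordinariness \\ of open subsets of algebraic curves \\ in odd characteristic}
\author{Claude}
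\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki's $p$-adic Teichm\"{u}ller theory provides canonical liftings of those hyperbolic curves in odd characteristic which are hyperbolically ordinary, i.e., which carry a nilpotent ordinary indigenous bundle. He proved that a general curve has this property and asked whether every curve does. We show that the answer is affirmative locally in the Zariski topology. More precisely, in every odd characteristic, an arbitrary hyperbolic curve of type $(g,r)$ becomes hyperbolically ordinary after the removal of at most $15(3g-2+r)$ general points. The original question, in which no point may be removed, is not settled here. As an application, every smooth proper curve over an algebraically closed field of odd characteristic is the reduction of the compactification of a canonical curve.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

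\subsection{}
The present paper is concerned with the existence of nilpotent ordinary indigenous bundles on a {\it prescribed} curve in positive characteristic.
An indigenous bundle (cf.~\cite{G}) is the algebraic form of a projective structure, and every hyperbolic Riemann surface receives a distinguished one from its Fuchsian uniformization.
In characteristic $p>2$, S. Mochizuki (cf.~\cite{Mzk1}) found that the same role is played by the indigenous bundles whose $p$-curvature is nilpotent and satisfies a nondegeneracy condition called {\it ordinariness}.
Such a bundle determines a canonical lifting of the curve to the ring of Witt vectors.
A hyperbolic curve which admits one is called {\it hyperbolically ordinary}.

\subsection{}
Let us recall what has been published about this condition.
Mochizuki proved, by degenerating to totally degenerate stable curves, that the hyperbolically ordinary curves of type $(g,r)$ form a dense open subset of the moduli stack (cf.~\cite{Mzk1}, Chap.\,II, Corollary 3.8).
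He then asked {\it whether every hyperbolic curve is hyperbolically ordinary} (cf.~\cite{Mzk2}, Introduction, \S\,2.1).
I. Bouw and S. Wewers answered this affirmatively for the projective line minus four points (cf.~\cite{BW}).
Y. Hoshi did so for proper hyperelliptic curves of genus $\leq 5$ in characteristic $3$, and for some other small types in small characteristic (cf.~\cite{H1}; \cite{H2}; \cite{H3}).
These results concern either general curves or curves of small genus. They do not say whether a given curve of large genus has even one hyperbolically ordinary open subset.

\subsection{}
We treat this Zariski-local form of Mochizuki's question.
Its analogue for the usual notion of ordinariness is false, since allowing logarithmic poles does not change the kernel of the Cartier operator.
Nor does it follow from density: the pointed curves with a fixed compactification lie in a closed subset of positive codimension of the moduli stack whenever $g \geq 1$.

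For $p \geq 5$ we use a surgery, called {\it grafting} below, which replaces a marked point by a small cluster of marked points and carries the indigenous bundle along.
It is a version of Mochizuki's gluing of indigenous bundles at nodes, written as a Schiffer variation, i.e., as a regluing of a formal disc (cf.~\cite{FB}, Chap.\,17).
To leading order, a graft has two effects. It moves the underlying curve, and it contributes a form of rank at most one to a symmetric bilinear form which controls ordinariness.
We use the first effect to bring a nearby general curve back to the prescribed one.
We then graft a second time, in such a way that the first effects cancel and the second effects add up to a nondegenerate form.
For $p=3$ we use instead Hoshi's description of indigenous bundles by logarithmic forms on double covers (cf.~\cite{H1}), together with M. Raynaud's theta divisor (cf.~\cite{Ra}).

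\subsection{}
Let $k$ be an algebraically closed field of characteristic $p>2$, and let $g$, $r$ be nonnegative integers with $2g-2+r>0$. Write
\[
s_p(g,r) := \begin{cases} 4g+r+4 & \text{if } p=3,\\ 15(3g-2+r) & \text{if } p=5,\\ 6(3g-2+r) & \text{if } p\geq 7. \end{cases}
\]
In all cases $s_p(g,r) \leq 15(3g-2+r)$. Our main result is the following.

\begin{intthm} \label{tA}
Let $X$ be any connected smooth proper curve of genus $g$ over $k$, and let $D_0$ be any set of $r$ closed points of $X$.
Then there exist an integer $s \leq s_p(g,r)$ and a dense open subset $U$ of $(X\setminus D_0)^s$ such that
\[
X \setminus (D_0 \cup \{x_1, \cdots, x_s\})
\]
is hyperbolically ordinary for every $(x_1,\cdots,x_s) \in U(k)$.
\end{intthm}

Mochizuki's question amounts to asking whether one may take $s=0$. We do not prove this, and our method requires the additional points.
In the Appendix we deduce from Theorem \ref{tA} that the hyperbolically ordinary open subsets of any curve form a basis of its Zariski topology, and that every curve underlies the reduction of a canonical curve.

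\section{Preliminaries}

In this section, we fix notation and state the results of Mochizuki that will be used.

\subsection{Ground field}
Throughout, $k$ is an algebraically closed field of characteristic $p>2$. We write
\[
A := k[[\e]], \qquad K := k((\e)),
\]
and we denote by $\Kb$ an algebraic closure of $K$.
The field $k$ will be enlarged several times; the symbols $A$, $K$, $\Kb$ always refer to the current ground field and a new variable $\e$.

\subsection{Pointed curves} \label{sPC}
A {\bf pointed curve} of type $(g,r)$ is a pair $(X,D)$ consisting of a connected smooth proper curve $X$ of genus $g$ and a reduced divisor $D$ of degree $r$, where $2g-2+r>0$. We write
\[
Q(X,D) := H^0(X, \Omega_X^{\otimes 2}(D)),
\]
which has dimension $n := 3g-3+r$.
The deformation functor of $(X,D)$ on local $k$-algebras is prorepresented by a power series ring in $n$ variables. Its tangent space is $H^1(X,\Omega_X(D)^\vee) = Q(X,D)^\vee$.

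For $x \in X\setminus D$ and a local coordinate $q$ at $x$, define $\lambda_x \in Q(X,D)^\vee$ by $\lambda_x(\varphi) := (\varphi/dq^2)(x)$.

\begin{defi}
A nonempty finite set $E \subseteq X \setminus D$ is {\bf flexible} for $(X,D)$ if the $\lambda_x$ ($x\in E$) span $Q(X,D)^\vee$ and satisfy a relation $\sum_{x\in E} b_x\lambda_x=0$ in which every $b_x$ is nonzero.
\end{defi}

This does not depend on the local coordinates.
Since $k$ is infinite, $E$ is flexible as soon as the $\lambda_x$ still span after any one of them is deleted.
There is always a flexible set with $n+1$ elements. Indeed, choose $x_1,\cdots,x_n$ such that the $\lambda_{x_i}$ form a basis, and add a further point at which no member of the dual basis vanishes.

\subsection{Change of coordinates}
We write $\partial_x := d/dx$. If $x$ and $y$ are two coordinates on a smooth relative curve, or on a (punctured) formal disc, in characteristic $p$, then
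\begin{equation} \label{eCar}
\partial_x^{p-1}(f) = \Big(\frac{dy}{dx}\Big)^{p}\cdot \partial_y^{p-1}\Big(f\,\frac{dx}{dy}\Big).
\end{equation}
This expresses the fact that the Cartier operator is intrinsic (cf.~\cite{Ka}, \S\,7).
Over $k$, the Cartier operator is given by $C(f\,dx) = (-\partial_x^{p-1}f)^{1/p}dx$. A rational $1$-form $\eta$ is exact if and only if $C(\eta)=0$, and is of the form $du/u$ if and only if $C(\eta)=\eta$.

\subsection{Indigenous bundles}
Let $(X,D)$ be a pointed curve, and put $\mathcal{T} := \Omega_X(D)^\vee$.
An {\bf indigenous bundle} on $(X,D)$ is a $\mbP^1$-bundle with a connection, having logarithmic poles with nilpotent residues along $D$, which admits a section whose Kodaira-Spencer map is an isomorphism.
Its $p$-curvature is a morphism from $\mathcal{T}^{\otimes p}$ to the adjoint bundle.
The indigenous bundle is {\bf nilpotent} if this morphism takes nilpotent values, and {\bf admissible} if it vanishes nowhere.

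The section determines a surjection from the adjoint bundle onto $\mathcal{T}$. Composing it with the $p$-curvature, we obtain the {\bf square Hasse invariant} $\mathcal{T}^{\otimes p} \to \mathcal{T}$.
The indigenous bundle is {\bf ordinary} if the composite
\begin{equation} \label{eHW}
H^1(X,\mathcal{T}) \longrightarrow H^1(X,\mathcal{T}^{\otimes p}) \longrightarrow H^1(X,\mathcal{T})
\end{equation}
of the $p$-th power map and the map induced by the square Hasse invariant is bijective.
We say that $(X,D)$, or $X\setminus D$, is {\bf hyperbolically ordinary} if it admits a nilpotent ordinary indigenous bundle.

\begin{prop}[cf.~\cite{Mzk1}, Chap.\,II, Proposition 3.2 and Corollary 3.8] \label{pM}
\leavevmode
\begin{itemize}
\item[(i)] A nilpotent ordinary indigenous bundle is admissible.
\item[(ii)] The hyperbolically ordinary curves of type $(g,r)$ are the geometric points of a dense open substack of the moduli stack $\mfM_{g,r}$ over $\mbF_p$.
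\end{itemize}
\end{prop}

\section{Hasse Forms}

In this section, we replace indigenous bundles by their square Hasse invariants, following Y. Ihara (cf.~\cite{Ih}) and Bouw and Wewers (cf.~\cite{BW}). We then prove a reciprocity law for the quadratic differentials which obstruct ordinariness.

\subsection{}
Let $(X,D)$ be a pointed curve, and let $x$ be a rational function on $X$ with $dx\neq 0$.

\begin{defi} \label{dH}
\leavevmode
\begin{itemize}
\item[(i)] A {\bf Hasse form} on $(X,D)$ is a nonzero section $R=\rho\,dx^{p-1}$ of $\Omega_X(D)^{\otimes (p-1)}$ such that
\begin{itemize}
\item[(H1)] its divisor of zeros is $2S$, where $S$ is reduced and disjoint from $D$;
\item[(H2)] $\partial_x^{p-1}(1/\rho)=-1$.
\end{itemize}
\item[(ii)] A rational quadratic differential $\alpha=h\,dx^2$ is {\bf $R$-exact} if $\partial_x^{p-1}(\rho h)=0$. We write $\Ex(R)$ for the space of $R$-exact elements of $Q(X,D)$.
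\item[(iii)] A Hasse form $R$ is {\bf ordinary} if $\Ex(R)=0$.
\end{itemize}
\end{defi}

By (\ref{eCar}), condition (H2) and $R$-exactness may be tested in any coordinate, including a formal one. Note that $R$-exactness is a linear condition which is compatible with extension of the ground field. Note also that (H2) holds if and only if a $(p-1)$-st root $\eta$ of $R$, taken on a cyclic cover of $X$, satisfies $C(\eta)=\eta$. Indeed, if $\eta=y\,dx$, then $y=y^p/\rho$.

\begin{prop} \label{pDict}
A pointed curve is hyperbolically ordinary if and only if it carries an ordinary Hasse form.
\end{prop}
\begin{proof}
By \cite{BW}, \S\,4.3 and Theorem 4.11, indigenous bundles with nonzero nilpotent $p$-curvature correspond to deformation data, i.e., to rational tensors $R=\rho\,dx^{p-1}$ satisfying (H2).
The bundle is an admissible indigenous bundle on $(X,D)$ precisely when the local invariant $1+\mathrm{ord}(\rho)/(p-1)$, computed in a local coordinate, is $0$ on $D$ and is $1$ or $\frac{p+1}{p-1}$ elsewhere. This is condition (H1).

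By the construction in {\it loc.\,cit.}, the bundle attached to $R$ is the projectivization of a flat bundle having a rational frame $(e,e_0)$ in which $e_0$ defines the section, $\nabla e=0$, and $\nabla e_0=\rho^{-1}dx\otimes e$.
The Kodaira-Spencer map of $\partial_x$ sends $e_0$ to $\rho^{-1}e$, and $\nabla_{\partial_x}^p$ sends $e_0$ to $-e$. Hence the square Hasse invariant is $R$, up to sign.
Since $\Res(\xi^pR\alpha)=\Res(\xi\, C(R\alpha))^p$ for a local vector field $\xi$, the Serre dual of (\ref{eHW}) is, up to sign, the endomorphism $\alpha\mapsto C(R\alpha)$ of $Q(X,D)$. Its kernel is $\Ex(R)$.
The assertion now follows from Proposition \ref{pM} (i).
\end{proof}

\subsection{}
Next, we show that a Hasse form has a normal form at the marked points, and that this normal form survives specialization.

\begin{lemma} \label{lInt}
Let $\mcX$ be a smooth proper curve over $A$, and let $\mcD$ be a nonempty union of disjoint sections. Let $R$ be a section of $\Omega_{\mcX/A}(\mcD)^{\otimes (p-1)}$ over $\mcX_K$ which is a Hasse form over $\Kb$. Then $R$ extends to $\mcX$. Moreover, each section in $\mcD$ is defined by a formal coordinate $q$ over $A$ such that
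\[
R=(dq/q)^{p-1}.
\]
\end{lemma}
\begin{proof}
Let $x$ be an \'{e}tale coordinate at the generic point of the special fiber. If $\rho$ had a pole along the special fiber, then $1/\rho$, and hence $\partial_x^{p-1}(1/\rho)$, would vanish along it. This contradicts (H2), so $R$ extends.

Now let $x$ be a coordinate defining a section in $\mcD$, and write $R=u_*\cdot(dx/x)^{p-1}$ with $u_*\in A[[x]]$. By (H1) we have $u_*(0)\neq0$, and the constant term of (H2) gives $u_*(0)=1$. Thus $u_*=u^{p-1}$ for some $u=1+\sum_{i\geq1}u_ix^i\in A[[x]]$.
Condition (H2) becomes $\partial_x^{p-1}(u/x)=-(u/x)^p$, that is, $u_{pi}=u_i^p$ for all $i$.
The Artin-Hasse series satisfies $d\log \mathrm{AH}(y)=\sum_{j\geq0}y^{p^j}dy/y$. Choosing integers $i^*$ with $ii^*\equiv1 \bmod p$, we put
\[
q:=x\prod_{p\nmid i}\mathrm{AH}(u_ix^i)^{i^*}.
\]
Then $dq/q=u\,dx/x$, as required.
\end{proof}

We refer to $(\mcX,\mcD,R)$ as a {\bf family}, and to $q$ as a {\bf canonical coordinate}. The special fiber of a family need not satisfy (H1).
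The same proof provides canonical coordinates for a Hasse form over $k$.
Given a canonical coordinate $q$ at $x\in D$, we expand quadratic differentials as
\[
\alpha=\sum_{i}a_{x,i}(\alpha)\,q^i\,(dq/q)^2 .
\]
Then $\alpha$ has at most a simple pole at $x$ if and only if $a_{x,i}(\alpha)=0$ for $i\leq0$, and
\begin{equation} \label{eEx}
\alpha \text{ is $R$-exact} \iff a_{x,i}(\alpha)=0 \text{ whenever } p\mid i.
\end{equation}

\subsection{}
The following reciprocity law is an analogue in characteristic $p$ of the classical pairing between a modular form of weight $4$ and the Eichler integral of another one.

\begin{prop} \label{pRec}
Let $R$ be a Hasse form on $(X,D)$, and let $\alpha$, $\beta$ be $R$-exact rational quadratic differentials which are regular outside $D$. Then
\[
\sum_{x\in D}\ \sum_{p\nmid i} i^{-3}\,a_{x,i}(\alpha)\,a_{x,-i}(\beta)=0 .
\]
\end{prop}
\begin{proof}
Let $\eta$ be a $(p-1)$-st root of $R$ on a cyclic cover of $X$, and let $\partial$ be the derivation dual to $\eta$. Since $\eta$ is of the form $du/u$, we have $\partial^p=\partial$.
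Write $\alpha=a\eta^2$. The $R$-exactness of $\alpha$ means that $a\eta$ is exact, so $a$ lies in the image of $\partial$, and $\partial^{p-1}a=a$. Put
\[
f_\alpha:=\partial^{2p-4}a, \qquad\text{so that}\qquad \partial^2f_\alpha=a.
\]
Replacing $\eta$ by $\zeta\eta$ with $\zeta\in\mbF_p^\times$ multiplies $f_\alpha$ by $\zeta^{2-2p}=1$. Hence $f_\alpha$ is a rational function on $X$, and it is regular outside $D\cup S$. Define $f_\beta$ likewise.

At $x\in D$ we have $f_\alpha=\sum_{p\nmid i}i^{-2}a_{x,i}(\alpha)q^i$. Thus the sum in the statement is $-\sum_{x\in D}\Res_x(f_\alpha df_\beta)$. By the residue theorem, it suffices to show that $f_\alpha df_\beta$ has no residue on $S$.

Let $x$ now be a coordinate at a point of $S$, and denote $\partial_x$ by a prime. We may write $R=H^2dx^{p-1}$, where $H\in k[[x]]$ has a simple zero. If $\eta=y\,dx$, then $y'/y=-2H'/H$, and therefore
\[
\alpha/dx^2=y\,(f_\alpha'/y)'=(H^2f_\alpha')'/H^2 .
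\]
As $\alpha$ is regular, $(H^2f_\alpha')'=O(x^2)$. Hence $H^2f_\alpha'=h^p+h_1$ with $h\in k((x))$ and $h_1=O(x^3)$.
Apply $\partial_x^{p-1}$ to $f_\alpha'=(h^p+h_1)/H^2$. By (H2), we obtain $h^p=\partial_x^{p-1}(h_1/H^2)$, so $h$ is regular. Since $p \geq 3$, it follows that
\[
f_\alpha'=c_\alpha/H^2+O(x) \qquad\text{for some } c_\alpha\in k .
\]
Again by (H2), $1/H^2$ has no term in $x^{-1}$, say $1/H^2=u_0x^{-2}+u_1+O(x)$. Consequently,
\[
f_\alpha=c_\alpha(-u_0x^{-1}+u_1x)+O(x^2)+(\text{a $p$-th power}),
\]
\[
df_\beta=\big(c_\beta(u_0x^{-2}+u_1)+O(x)\big)\,dx .
\]
The product of a $p$-th power and $df_\beta$ is exact. Hence the residue of $f_\alpha df_\beta$ is $c_\alpha c_\beta(-u_0u_1+u_1u_0)=0$.
\end{proof}

\section{Tails}

In this section, we study the rational curves that will be inserted at the marked points.

\subsection{} \label{sTail}
We begin with the definition and two numerical invariants.

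\begin{defi}
A {\bf tail} $T$ of degree $e\geq2$ consists of a pointed curve of type $(0,e+1)$, an ordinary Hasse form $R_T$ on it, a marked point $\infty$, and a canonical coordinate $z$ at $\infty$.
\end{defi}

There is a unique affine coordinate $v$ on the complement of $\infty$ whose expansion has the form
\[
v=V(z)=z^{-1}+\sigma z+O(z^2).
\]
This defines a scalar $\sigma=\sigma(T)$. In terms of $v$, we have
\[
R_T=H(v)^2\,\big(dv/F(v)\big)^{p-1},
\]
where $F$ and $H$ are coprime, separable, and monic, of degrees $e$ and $(e-1)(p-1)/2$ respectively.
For a polynomial $G$, the differential $G\,dv^2/F$ is $R_T$-exact if and only if $H^2G$ contains no monomial of the form $v^{ip-1}$.

\begin{lemma} \label{lTail}
The $R_T$-exact differentials $G\,dv^2/F$ with $\deg G\leq e-1$ form a line. Every nonzero element of this line has $\deg G=e-1$.
\end{lemma}
\begin{proof}
If $\deg G\leq e-1$, then $\deg(H^2G)\leq (e-1)p$. So $R_T$-exactness imposes $e-1$ linear conditions on the $e$ coefficients of $G$, and there is a nonzero solution.
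Suppose that a solution has $\deg G\leq e-2$. The coefficient of $v^{e-2}$ in $G$ is that of $v^{(e-1)p-1}$ in $H^2G$, so it vanishes. Then $G\,dv^2/F$ has at most a simple pole at $\infty$, and it lies in $\Ex(R_T)=0$.
\end{proof}

Let $\alpha_T$ be the element of this line with $G$ monic. By (\ref{eEx}), its expansion is
\[
\alpha_T=\big(z^{-1}+\mu z+O(z^2)\big)(dz/z)^2
\]
for some scalar $\mu=\mu(T)$.
Substituting $v=V(z)$, one finds
\begin{equation} \label{eSM}
\begin{split}
R_T&=\big(1-2\sigma v^{-2}+O(v^{-3})\big)(dv/v)^{p-1},\\
\alpha_T&=\big(1+(\mu+3\sigma)v^{-2}+O(v^{-3})\big)\,dv^2/v .
\end{split}
\end{equation}
Conversely, let $v$ be any affine coordinate with $R_T=(1+O(v^{-2}))(dv/v)^{p-1}$. Then $v=z^{-1}+O(z)$ after multiplying $z$ by a constant.

\subsection{}
The basic example comes from the Legendre equation, as in \cite{Ig}. It has $\sigma=0$ when $p=5$, and in that case we pass to a double cover.

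\begin{lemma} \label{lEx}
Suppose that $p\geq5$. Then there exists a tail $T_1$, of degree $2$ if $p\geq7$ and of degree $3$ if $p=5$, with the following properties:
\begin{itemize}
\item[(i)] $\sigma(T_1)\neq0$ and $\mu(T_1)\neq0$;
\item[(ii)] $F(1)=0$, and the residue $c$ of $\alpha_{T_1}/dv$ at $v=1$ satisfies $c^2\neq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $m:=(p-1)/2$ and $F:=v^2-1$. Let $H$ be the reduction of the monic Legendre polynomial of degree $m$. Thus
\[
(FH')'=m(m+1)H, \qquad H=v^m-\tfrac{m(m-1)}{2(2m-1)}v^{m-2}+\cdots=v^m+\tfrac{3}{16}v^{m-2}+\cdots,
\]
and $H^2$ is even. Since $\deg H<p$, the differential equation shows that $H$ is separable and prime to $F$.
It also shows that $1/(FH^2)$ has no residue at the zeros of $H$, for this residue is $-(FH')'/(F^2H'^3)$.
Therefore
\[
\partial_v^{p-1}(F^{p-1}/H^2)=F^p\,\partial_v^{p-1}\big(1/(FH^2)\big)
\]
is a polynomial. As $F^{p-1}/H^2=v^{p-1}+O(v^{p-2})$ at infinity, this polynomial is $-1$.
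Hence $H^2(dv/F)^{p-1}$ is a Hasse form. It is ordinary because $Q(X,D)=0$ in type $(0,3)$.

Since $vH^2$ is odd, we have $\alpha_T=v\,dv^2/(v^2-1)$. By (\ref{eSM}),
\[
\sigma=\tfrac{5}{16},\qquad \mu=\tfrac1{16},\qquad c=\tfrac12 .
\]
This proves the lemma for $p\geq7$.

For $p=5$, we pull this Hasse form back by $v\mapsto 2v^2-1$, which preserves (H2). The result is $H^2(dv/F)^4$ with
\[
F=v^3-v,\qquad H=v^4-v^2+1,\qquad H^2=v^8+3v^6+3v^4+3v^2+1 .
\]
Here $H$ is the twelfth cyclotomic polynomial, so (H1) holds. The space $Q(X,D)$ is spanned by $dv^2/F$, and $H^2$ contains $v^4$, so the form is ordinary.
The polynomial $(v^2-1)H^2$ contains neither $v^4$ nor $v^9$, so $\alpha_T=dv^2/v$. By (\ref{eSM}), we obtain $\sigma=-1$, $\mu=3$, and $c=0$.
\end{proof}

\subsection{} \label{sScale}
Let $\Lambda$ be a complete noetherian local $k$-algebra with residue field $k$ and maximal ideal $\mfm$. Write $\Lambda_N:=\Lambda/\mfm^N$ and $\Lambda\{\!\{q\}\!\}:=\varprojlim_N\Lambda_N((q))$.
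Given a tail $T$ and $t\in\mfm$, we put
\begin{equation} \label{eW}
w:=t\,V(t/q)=q+\sigma t^2q^{-1}+O(t^3)\ \in\ \Lambda\{\!\{q\}\!\},
\end{equation}
\[
F_t(w):=t^{e}F(w/t),\qquad H_t(w):=t^{\deg H}H(w/t).
\]
The last two expressions are homogeneous polynomials in $(t,w)$, monic in $w$. Substituting $z=t/q$ in $R_T=(dz/z)^{p-1}$, we obtain
\begin{equation} \label{eGlue}
(dq/q)^{p-1}=H_t(w)^2\,\big(dw/F_t(w)\big)^{p-1}.
\end{equation}

\begin{lemma} \label{lLoc}
Let $t$ be a uniformizer of $A$, and let $G\in A[[w]]$. Suppose that
\[
G\,dw^2/F_t(w)=\sum_i a_i\,q^i\,(dq/q)^2 \qquad (a_i\in A)
\]
is exact with respect to the form (\ref{eGlue}). Then $a_0=0$, and modulo $t^3$ we have
\[
a_{-1}\equiv\mu t^2a_1,\qquad a_i\equiv0\quad (i\leq-2).
\]
\end{lemma}
\begin{proof}
The equality $a_0=0$ follows from (\ref{eEx}). We have $A[[w]]=k[[t,w]]$, and the hypothesis says that $H_t^2G$ contains no power $w^{ip-1}$. Since $H_t$ is homogeneous, the same holds for each homogeneous component of $G$.

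Write the component of degree $d$ as $t^dG_d(w/t)$ with $\deg G_d\leq d$, and put $\nu:=d-e+2$. Then $\beta_\nu:=G_d\,dv^2/F$ is $R_T$-exact, and it has an expansion $\sum_{j\geq-\nu}b_{\nu,j}z^j(dz/z)^2$. The contribution of this component to $G\,dw^2/F_t$ is
\[
t^\nu\beta_\nu=\sum_{j\geq-\nu}b_{\nu,j}\,t^{\nu+j}q^{-j}\,(dq/q)^2 .
\]
By Lemma \ref{lTail}, $\beta_\nu=0$ for $\nu\leq0$, and $\beta_1=\gamma\alpha_T$ for some $\gamma\in k$. The term $\nu=1$ therefore contributes $\gamma(q+\mu t^2q^{-1})$ modulo $t^3$. A term with $\nu\geq2$ contributes a multiple of $t$ to $a_1$, and a multiple of $t^3$ to each $a_i$ with $i<0$. The assertion follows.
\end{proof}

\section{Grafting}

In this section, we insert tails at marked points, and we compute the effect on the underlying curve and on the exact differentials.

\subsection{} \label{sReg}
First, we recall how formal discs are reglued. Let $\Lambda$ be as in \S\,\ref{sScale}, and let $\mcX$ be a smooth proper curve over $\Lambda$ with special fiber $X$. Let $E\subseteq X$ be a finite set. For each $x\in E$, suppose that we are given a presentation $\widehat{\mcO}_{\mcX,x}=\Lambda[[q_x]]$ and an element $w_x\in\Lambda\{\!\{q_x\}\!\}$ congruent to $q_x$ modulo $\mfm$.

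For each $N$, we have $\Lambda_N((w_x))=\Lambda_N((q_x))$. Define a sheaf of rings on $X$ by taking the functions on $\mcX_{\Lambda_N}\setminus E$ whose expansion at each $x\in E$ lies in $\Lambda_N[[w_x]]$.
This is a flat deformation of $X$ whose completed local ring at $x$ is $\Lambda_N[[w_x]]$. Indeed, if $U$ is an affine neighborhood of $x$ containing no other point of $E$, then the difference map
\[
\mcO_{\mcX_{\Lambda_N}}(U\setminus\{x\})\oplus\Lambda_N[[w_x]]\longrightarrow\Lambda_N((q_x))
\]
is a map of flat $\Lambda_N$-modules which is surjective modulo $\mfm$. So its kernel is flat and reduces to $\mcO_X(U)$, and the assertion on completions may be checked modulo $\mfm$.

By Grothendieck's existence theorem, these deformations come from a smooth proper curve $\mcX^\flat$ over $\Lambda$. Sections of line bundles on $\mcX^\flat$ may be computed on the formal scheme, which coincides with that of $\mcX$ away from $E$.

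\subsection{} \label{sGraft}
Let $(\mcX,\mcD,R)$ be a family over $A$ with special fiber $(X,D)$, and let $D=D_0\sqcup E$ be a partition. Denote by $\mcD_0$ the union of the sections passing through $D_0$. For each $x\in E$, choose a canonical coordinate $q_x$, a tail $T_x$ over $k$, and a uniformizer $t_x$ of $A$. We mark the objects attached to $T_x$ with a subscript $x$.

Define $w_x$ by (\ref{eW}), and let $\mcX^\flat$ be the resulting curve. It contains the sections $\mcD_0$. Let $\mcD^\flat$ be the sum of $\mcD_0$ and the relative divisors $F_{x,t_x}(w_x)=0$ ($x \in E$).
By (\ref{eGlue}), the restriction of $R$ to the complement of $E$ in the formal scheme extends to a section $R^\flat$ of $\Omega_{\mcX^\flat/A}(\mcD^\flat)^{\otimes(p-1)}$. We call $(\mcX^\flat,\mcD^\flat,R^\flat)$ the {\bf graft}.

\begin{prop} \label{pGraft}
The geometric generic fiber of the graft is a pointed curve equipped with a Hasse form. Exactly $e_x$ of its marked points specialize to each $x\in E$.
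\end{prop}
\begin{proof}
The divisor $\mcD^\flat$ and the zero divisor of $R^\flat$ are finite over $A$. Hence they are disjoint unions of local pieces, which may be computed in the completed local rings of $\mcX^\flat$. Away from $E$, these pieces are the same as for $(\mcX,\mcD,R)$. At $x\in E$, they are defined by $F_{x,t_x}$ and $H_{x,t_x}^2$ respectively. Since $F_{x,t_x}H_{x,t_x}$ is separable over $K$, the divisor $\mcD^\flat_{\Kb}$ is reduced and (H1) holds. Condition (H2) may be tested in a single completed local ring, and there it follows from (H2) for $R$ or for $R_{T_x}$.
\end{proof}

\subsection{}
The invariant $\sigma$ measures how a graft moves the underlying curve. The next proposition shows that these movements can be made to cancel one another, and also to cancel a given small deformation.

\begin{prop} \label{pBal}
In the situation of \S\,\ref{sGraft}, suppose that
\begin{itemize}
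\item[$\bullet$] $(X,D_0)$ is a pointed curve, and $(\mcX,\mcD_0)$ is constant modulo $\e^3$;
\item[$\bullet$] $E$ is flexible for $(X,D_0)$, and $\sigma_x\neq0$ for all $x\in E$.
\end{itemize}
Normalize $\lambda_x$ by means of $q_x \bmod \e$, and let $\sum_{x\in E}b_x\lambda_x=0$ be a relation in which every $b_x$ is nonzero. Then the uniformizers $t_x$ may be chosen so that
\[
\sigma_xt_x^2\equiv b_x\e^2 \pmod{\e^3}
\]
and so that $(\mcX^\flat,\mcD_0)$ is the constant deformation of $(X,D_0)$ over $A$.
\end{prop}
\begin{proof}
First regard the $t_x$ as variables, and apply \S\,\ref{sReg} over $\Lambda:=A[[t_x\,;\,x\in E]]$. The resulting deformation of $(X,D_0)$ is classified by an element $\Phi\in Q(X,D_0)^\vee\otimes_k\mfm$, once coordinates on the universal deformation space are fixed.

Modulo $\mfm^3$, this deformation is obtained from the constant one by regluing with the automorphisms $1+\sigma_xt_x^2q_x^{-1}\partial_{q_x}$. For $\varphi\in Q(X,D_0)$, the residue of the contraction of $q_x^{-1}\partial_{q_x}$ with $\varphi$ is $\lambda_x(\varphi)$ modulo $\e$. Hence, up to an overall sign,
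\[
\Phi\equiv\sum_{x\in E}\sigma_xt_x^2\,\lambda_x \pmod{\mfm^3}.
\]
Substitute $t_x=\e\tau_x$. The components of $\e^{-2}\Phi$ then lie in $k[\tau_x\,;\,x\in E][[\e]]$, and $\e^{-2}\Phi$ reduces modulo $\e$ to $\sum_x\sigma_x\tau_x^2\lambda_x$.
This reduction vanishes at $\tau_x=\sqrt{b_x/\sigma_x}$. Its partial derivatives there are the vectors $2\sigma_x\tau_x\lambda_x$, which span $Q(X,D_0)^\vee$. By Hensel's lemma, this zero lifts to a zero with $\tau_x\in A^\times$. The corresponding $t_x$ have the required properties.
\end{proof}

\subsection{} \label{sExp}
The invariant $\mu$ measures the effect on exact differentials. Suppose that the family in \S\,\ref{sGraft} is the constant family attached to a Hasse form $R$ on $(X,D)$, and that the $q_x$ are defined over $k$. Write $t_x\equiv\tau_x\e \pmod{\e^2}$ with $\tau_x\in k^\times$.

Let $\alpha$ be an $R^\flat$-exact section of $\Omega_{\mcX^\flat/A}^{\otimes2}(\mcD^\flat+N\mcD_0)$ for some $N\geq0$. Away from $E$, we may expand it as
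\[
\alpha=\alpha_0+\e\alpha_1+\e^2\alpha_2+\cdots .
\]
Here the $\alpha_j$ are $R$-exact rational quadratic differentials on $X$. They are regular outside $D$ and have poles of order at most $N+1$ along $D_0$. If $\alpha$ is not divisible by $\e$, then $\alpha_0\neq0$.
Applying Lemma \ref{lLoc} at each point of $E$, we obtain the following.

\begin{prop} \label{pExp}
Let $x\in E$. Then $\alpha_0$ and $\alpha_1$ have at most simple poles at $x$. Moreover, $a_{x,i}(\alpha_2)=0$ for $i\leq-2$, and
\[
a_{x,-1}(\alpha_2)=\mu_x\tau_x^2\cdot a_{x,1}(\alpha_0).
\]
\end{prop}

If $R^\flat_{\Kb}$ is not ordinary, then there is an $\alpha$ as above with $N=0$ which is not divisible by $\e$, because exactness is a $K$-linear condition. By Proposition \ref{pExp}, $\alpha_0$ is then a nonzero element of $\Ex(R)$. In particular, {\it if $R$ is ordinary, then so is $R^\flat_{\Kb}$}.

\subsection{}
To separate the two effects of a graft, we need two tails with different ratios $\mu/\sigma$. We obtain the second one by grafting $T_1$ onto itself.

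\begin{prop} \label{pTwo}
Suppose that $p\geq5$, and let $T_1$ be the tail of Lemma \ref{lEx}, of degree $e$. Then there exists a tail $T_2$ over $\Kb$ of degree $2e-1$ such that
\[
\sigma(T_2)\neq0 \qquad\text{and}\qquad \mu(T_2)/\sigma(T_2)\neq\mu(T_1)/\sigma(T_1).
\]
\end{prop}
\begin{proof}
Write $\sigma$, $\mu$ for the invariants of $T_1$. Let $x$ be the marked point $v=1$ of $T_1$, and choose a canonical coordinate $q$ at $x$ with $v=1+q+O(q^2)$. Then $a_{x,1}(\alpha_{T_1})=c$.
Graft $T_1$ onto the constant family of $T_1$ at $x$, with $t=\e$. By Proposition \ref{pGraft} and \S\,\ref{sExp}, the geometric generic fiber, together with the unchanged point $\infty$ and coordinate $z$, is a tail $T_2$ of degree $2e-1$.

First, we compute $\sigma(T_2)$. As $\mcX^\flat$ has genus $0$, there is a section $v^\flat=z^{-1}+\sigma(T_2)z+\cdots$ of $\mcO_{\mcX^\flat}(\infty)$. Expand it as $\sum_j\e^jv_j$ away from $x$. For $j\geq1$, the function $v_j$ vanishes at $\infty$ and is regular outside $x$. Near $x$, we have $v^\flat=G(w)$ for some $G\in A[[w]]$, so
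\[
v^\flat\equiv G(q)+\sigma\e^2\,G'(q)/q \pmod{\e^3}.
\]
It follows that $v_0=v$, that $v_1=0$, and that $v_2=\sigma/(v-1)$. Hence
\[
\sigma(T_2)\equiv\sigma\cdot(1+\e^2) \pmod{\e^3}.
\]

Next, we compute $\mu(T_2)$. The differential $\alpha_{T_2}$ is defined over $K$, being the unique solution of a system of $K$-linear equations. Choose a multiple $\alpha$ of it which extends to a section of $\Omega^{\otimes2}_{\mcX^\flat/A}(\mcD^\flat+2\infty)$ not divisible by $\e$.
By Proposition \ref{pExp} and Lemma \ref{lTail}, $\alpha_0$ is a nonzero multiple of $\alpha_{T_1}$. So $a_{\infty,-1}(\alpha)$ is a unit, and we may take $\alpha=\alpha_{T_2}$.
Then $\alpha_0=\alpha_{T_1}$, and $\alpha_1\in\Ex(R_{T_1})=0$. The differential $\alpha_2$ has at most simple poles away from $x$, and $a_{x,-1}(\alpha_2)=\mu c$. Applying Proposition \ref{pRec} to $\alpha_{T_1}$ and $\alpha_2$, we obtain
\[
-a_{\infty,1}(\alpha_2)+\mu c^2=0 .
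\]
Hence $\mu(T_2)\equiv\mu\cdot(1+c^2\e^2) \pmod{\e^3}$, and
\[
\frac{\mu(T_2)}{\sigma(T_2)}\equiv\frac{\mu}{\sigma}\cdot\big(1+(c^2-1)\e^2\big) \pmod{\e^3}.
\]
Since $\mu\neq0$ and $c^2\neq1$, this completes the proof.
\end{proof}

\section{Proof of Theorem A}

Let $(X,D_0)$ be a pointed curve of type $(g,r)$ over $k$. Write $Q_0:=Q(X,D_0)$ and $n:=3g-3+r$.

\subsection{} \label{sRed}
For each $s$, the tuples of $s$ distinct points of $X\setminus D_0$ form an irreducible $k$-variety which maps to $\mfM_{g,r+s}$. By Proposition \ref{pM} (ii), the tuples giving hyperbolically ordinary curves form an open subset $U$. This subset is dense as soon as it has a point over some extension of $k$.

By Proposition \ref{pDict}, it therefore suffices to find an algebraically closed extension $k'$ of $k$, a set $E'$ of at most $s_p(g,r)$ closed points of $X_{k'}\setminus D_0$, and an ordinary Hasse form on $(X_{k'},D_0+E')$. In particular, we are free to enlarge $k$.

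In \S\S\,\ref{sOne}--\ref{sTwo}, we assume that $p\geq5$. After enlarging $k$, we may assume that both tails $T_1$ and $T_2$ of Proposition \ref{pTwo} are defined over $k$. Their degrees are $e$ and $2e-1$, where $e=2$ if $p\geq7$ and $e=3$ if $p=5$.

\subsection{} \label{sOne}
The first graft produces a Hasse form on the given curve.

\begin{prop} \label{pOne}
There exist a set $E_1$ of $e(n+1)$ closed points of $X_{\Kb}\setminus D_0$ and a Hasse form $R_1$ on $(X_{\Kb},D_0+E_1)$ such that
\begin{itemize}
\item[(i)] $E_1$ is flexible for $(X_{\Kb},D_0)$;
\item[(ii)] no nonzero element of $Q_0\otimes_k\Kb$ is $R_1$-exact.
\end{itemize}
\end{prop}
\begin{proof}
Choose a flexible set $E$ for $(X,D_0)$ with $n+1$ elements. By Proposition \ref{pM} (ii), there is a deformation $(\mcX,\mcD)$ of $(X,D_0+E)$ over $A$ whose geometric generic fiber is hyperbolically ordinary. By Proposition \ref{pDict}, this fiber carries a Hasse form $R$.
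Every finite extension of $K$ is again a field of Laurent series over $k$. So, after a finite base change, we may assume that $R$ is defined over $K$ and that $(\mcX,\mcD)$ is constant modulo $\e^3$.

By Lemma \ref{lInt}, $(\mcX,\mcD,R)$ is a family. Graft $T_1$ at every point of $E$, with the $t_x$ chosen as in Proposition \ref{pBal}. Then $(\mcX^\flat,\mcD_0)=(X,D_0)\otimes_kA$. By Proposition \ref{pGraft}, we obtain a set $E_1$ of $e(n+1)$ points and a Hasse form $R_1:=R^\flat_{\Kb}$.

Near $x\in E$, an element $\varphi\in Q_0\otimes_kA$ may be written as $G_x(w_x)\,dw_x^2$ with $G_x\in A[[w_x]]$. If $\varphi_0\in Q_0$ is its reduction, then $G_x(0)$ reduces to $\lambda_x(\varphi_0)$.
Thus, if $y\in E_1$ specializes to $x$, then the functional $\varphi\mapsto G_x(w_x(y))$ of evaluation at $y$ specializes to $\lambda_x$. At least two points of $E_1$ specialize to each $x\in E$. Hence the $\lambda_y$ ($y\in E_1$) span $Q_0^\vee\otimes_k\Kb$ even after any one of them is deleted. This proves (i).

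If (ii) fails, then there is an $R^\flat$-exact $\varphi\in Q_0\otimes_kA$ with $\varphi_0\neq0$. Fix $x\in E$ and omit it from the subscripts. By (\ref{eW}),
\[
\varphi\equiv\Big(q^2G(q)+\sigma t^2\big(qG'(q)-2G(q)\big)\Big)(dq/q)^2 \pmod{\e^3}.
\]
By (\ref{eEx}), the constant term $-2\sigma t^2G(0)$ vanishes modulo $\e^3$. Thus $\lambda_x(\varphi_0)=0$ for every $x\in E$. As the $\lambda_x$ span $Q_0^\vee$, we obtain $\varphi_0=0$, a contradiction.
\end{proof}

\subsection{} \label{sTwo}
The second graft makes the Hasse form ordinary. Replace $k$ by the field $\Kb$ of Proposition \ref{pOne}, so that $E_1$ and $R_1$ are defined over $k$. Fix canonical coordinates at the marked points, and fix a relation $\sum_{x\in E_1}b_x\lambda_x=0$ in which every $b_x$ is nonzero.

For $y=(y_x)\in k^{E_1}$, consider the symmetric bilinear form
\[
B_y(\alpha,\beta):=\sum_{x\in E_1}y_x\,a_{x,1}(\alpha)\,a_{x,1}(\beta)
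\]
on $\Ex(R_1)$.

\begin{lemma} \label{lChoice}
There are tails $T_x\in\{T_1,T_2\}$ ($x\in E_1$) such that $B_y$ is nondegenerate for $y_x=b_x\,\mu(T_x)/\sigma(T_x)$.
\end{lemma}
\begin{proof}
An element of $\Ex(R_1)$ killed by all the $a_{x,1}$ ($x\in E_1$) has no pole on $E_1$. So it lies in $Q_0$, and it vanishes by Proposition \ref{pOne} (ii). Hence the $a_{x,1}$ span $\Ex(R_1)^\vee$.
By the Cauchy-Binet formula, $\det B_y$ is a nonzero polynomial in $y$ which has degree at most one in each variable. Such a polynomial cannot vanish identically on a product of two-element subsets of $k$. By Proposition \ref{pTwo}, each $y_x$ ranges over two distinct values, so the assertion follows.
\end{proof}

Graft these tails onto the constant family attached to $R_1$ at the points of $E_1$, with the $t_x$ given by Proposition \ref{pBal}. We obtain a Hasse form $R_2$ on $(X_{\Kb},D_0+E_2)$, where
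\[
\#E_2\leq(2e-1)\,e\,(n+1)=s_p(g,r).
\]

Suppose that $R_2$ is not ordinary. As in \S\,\ref{sExp}, there is an exact section $\alpha=\sum_j\e^j\alpha_j$ of $\Omega_{\mcX^\flat/A}^{\otimes2}(\mcD^\flat)$ with $0\neq\alpha_0\in\Ex(R_1)$.
Let $\beta\in\Ex(R_1)$, and apply Proposition \ref{pRec} to $\beta$ and $\alpha_2$. The points of $D_0$ contribute nothing, because both differentials have at most simple poles there. By Proposition \ref{pExp} and the equalities $\sigma_x\tau_x^2=b_x$, we obtain
\[
0=\sum_{x\in E_1}a_{x,1}(\beta)\,a_{x,-1}(\alpha_2)=\sum_{x\in E_1}\frac{b_x\mu_x}{\sigma_x}\,a_{x,1}(\beta)\,a_{x,1}(\alpha_0)=B_y(\beta,\alpha_0).
\]
As $\beta$ is arbitrary, this contradicts Lemma \ref{lChoice}. Hence $R_2$ is ordinary. By \S\,\ref{sRed}, Theorem \ref{tA} holds for $p\geq5$.

\subsection{}
It remains to treat the case $p=3$. Here a Hasse form is the square of a logarithmic $1$-form on an \'{e}tale double cover (cf.~\cite{H1}), and we begin by choosing the cover.

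\begin{lemma} \label{lRay}
Suppose that $p=3$. Then there exists an \'{e}tale double cover $\pi:Y\to X$, possibly disconnected, with involution $\iota$, such that no nonzero regular exact $1$-form $\omega$ on $Y$ satisfies $\iota^*\omega=-\omega$.
\end{lemma}
\begin{proof}
If $g=0$, we take the trivial cover. Suppose that $g\geq1$. Let $X^{(1)}$ be the Frobenius twist of $X$, let $J$ be its Jacobian, and let $\mcB$ be the bundle of locally exact $1$-forms on $X$, regarded as a vector bundle on $X^{(1)}$.
By \cite{Ra}, Th\'{e}or\`{e}me 4.1.1 and \S\,1.8, the set of $\xi\in J$ with $H^0(\mcB\otimes\xi)\neq0$ is the support of an effective divisor $\Theta_{\mcB}$ which is algebraically equivalent to $p-1=2$ times a theta divisor.

The line bundle $\mcO_J(\Theta_{\mcB})$ is thus the square of a line bundle defining a principal polarization. It is generated by global sections, and its theta group is an extension of $J[2]$. Since $p\neq2$, this group acts irreducibly on the space of global sections (cf.~\cite{Mu}, \S\,1, Theorem 2).
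The sections vanishing on $J[2]$ form a proper invariant subspace, which is therefore zero. Hence some $\xi\in J[2]$ lies outside $\Theta_{\mcB}$.

Let $Y^{(1)}\to X^{(1)}$ be the double cover defined by $\xi$. The anti-invariant regular exact $1$-forms on $Y$ constitute the space $H^0(\mcB\otimes\xi)$, which is zero.
\end{proof}

\subsection{}
Let $Y$ be as in Lemma \ref{lRay}. Choose a set $\widetilde{D}\subseteq Y$ which maps bijectively onto $D_0$, and a line bundle $\mcL$ on $X$ of degree $d:=2g+r+2$. Put
\[
\mathcal{M}:=\pi^*\mcL(-\widetilde{D}).
\]
For $y\in Y$, the bundle $\mathcal{M}(-3y-3\iota y)$ contains the pull-back of $\mcL(-D_0-3\pi(y))$, which has degree $2g-1$ on $X$. Since $\pi_*\mcO_Y$ is a sum of line bundles of degree $0$, we have $H^1(Y,\mathcal{M}(-3y-3\iota y))=0$. Thus the $2$-jets at $y$ and $\iota y$ of a global section of $\mathcal{M}$ may be prescribed arbitrarily.

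Let $f$ be a general global section of $\mathcal{M}$. For a fixed $y$, vanishing doubly at $y$ and vanishing at both $y$ and $\iota y$ are conditions of codimension $2$. So neither occurs for $f$ at any point $y$. Also, $f$ has no zero on $\pi^{-1}(D_0)$.
From now on we regard $f$ as a section of $\pi^*\mcL$. Its divisor is then reduced, contains $\widetilde{D}$, and is disjoint from its image under $\iota$. It maps bijectively onto a set $D\supseteq D_0$ of $2d$ points of $X$. The $1$-form
\[
\eta:=d\log(f/\iota^*f)
\]
is anti-invariant and fixed by the Cartier operator. It has simple poles on $\pi^{-1}(D)$ and no other poles.

We claim that the zeros of $\eta$ are simple. Let $y$ be a point where $f$ and $\iota^*f$ do not vanish, and write $f=f_0+f_1x+f_2x^2+\cdots$ near $y$ in a trivialization pulled back from $X$. Then
\[
d\log f=\Big(\frac{f_1}{f_0}+\Big(\frac{2f_2}{f_0}-\frac{f_1^2}{f_0^2}\Big)x+\cdots\Big)dx .
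\]
If $\eta$ has a multiple zero at $y$, then $f_1$ and $f_2$ are determined by $f_0$ and the $2$-jet of $f$ at $\iota y$. This is again a condition of codimension $2$ for each $y$, and the claim follows.

Consequently, $\eta^2$ descends to a Hasse form $R$ on $(X,D)$. Let $\alpha\in\Ex(R)$. Since $R\alpha=\eta^3\cdot(\alpha/\eta)$ on $Y$, the anti-invariant $1$-form $\pi^*\alpha/\eta$ is exact. It has at most simple poles, and an exact form has no residues, so it is regular. By Lemma \ref{lRay}, $\alpha=0$.
Thus $R$ is ordinary, and
\[
\#(D\setminus D_0)=2d-r=4g+r+4=s_3(g,r).
\]
By \S\,\ref{sRed}, this completes the proof of Theorem \ref{tA}.

\section{Appendix: Applications of Theorem A}

\subsection{}
The first application explains the expression ``locally in the Zariski topology''.

\begin{cor}
Let $X$ be a connected smooth curve over $k$. Then the hyperbolically ordinary open subsets of $X$ form a basis of its Zariski topology.
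\end{cor}
\begin{proof}
Let $x$ be a closed point of an open subset $X'$ of $X$. After shrinking $X'$ around $x$, we may assume that $X'$ is hyperbolic. Apply Theorem \ref{tA} to $X'$, and choose the points $x_1,\cdots,x_s$ different from $x$. This is possible because $U$ is dense.
\end{proof}

\subsection{}
Finally, recall from \cite{Mzk1}, Chap.\,III, that a nilpotent ordinary indigenous bundle on a pointed curve over $k$ determines a lifting of that pointed curve to the ring of Witt vectors $W(k)$. It also determines a Frobenius-invariant indigenous bundle on this lifting. The pointed curves over $W(k)$ obtained in this way are called {\it canonical}. Taking $r=0$ in Theorem \ref{tA}, we see that being canonical places no restriction on the proper curve underlying the special fiber.

\begin{cor}
Let $X$ be any connected smooth proper curve of genus $g\geq2$ over $k$. Then there exists a canonical pointed curve $(\mcX,\mcD)$ over $W(k)$, with at most $15(3g-2)$ marked points, such that $\mcX\otimes_{W(k)}k\cong X$.
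\end{cor}

\end{document}
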